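\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Positrons from Flavored WIMPonium through the Axion Portal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The axion portal explains the cosmic positron excess with an $s$-wave
boost that Planck has since excluded.  We show that the portal can
supply the excess in another way if dark matter has $N \geq 2$
degenerate flavors and feels an invisible dark force.  Halo pairs are
captured from the $p$ wave into bound states, most of which cannot decay
without emitting an axion.  The halo signal is then independent of the
axion decay constant $f_a$, while the visible rate at recombination
falls as $1/f_a^2$.  No resonance is used.  For a mass of
$1.2~{\rm TeV}$ and $N=2$, the relic abundance fixes the effective cross
section at $(3~\mbox{--}~4) \times 10^{-24}~{\rm cm}^3/{\rm s}$, to
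within a factor of about $1.5$.  The published AMS-02 fit is
$4.1 \times 10^{-24}~{\rm cm}^3/{\rm s}$.  For
$f_a = 100~{\rm TeV}$, the rate at recombination is typically more than
a hundred times below the Planck limit.
\end{abstract}

\maketitle

{\bf Introduction.}
The rise of the cosmic positron flux is now measured
precisely~\cite{AMS}.  If dark matter (DM) is responsible, a good
description is annihilation into two light scalars that decay to muons.
With a local density of $0.43~{\rm GeV/cm^3}$, the fit of
Ref.~\cite{Ding} has $\chi^2/{\rm dof} = 31/32$ at
\begin{equation}
  m = 1.2~{\rm TeV}, \quad
  \langle\sigma v\rangle_{4\mu} = 4.1\times 10^{-24}~{\rm cm^3/s}.
\label{eq:fit}
\end{equation}
This is about $190$ times the thermal value
$\sigma_{\rm th} = 2.2\times10^{-26}~{\rm cm^3/s}$~\cite{Steigman}.

Nomura and Thaler proposed that the light state is the axion of the
symmetry whose breaking gives DM its mass~\cite{NT}.  In their scenario
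the relic abundance requires $f_a \sim 1~{\rm TeV}$, and a light radial
mode boosts $s$-wave annihilation in the halo (see also
Ref.~\cite{AFSW}).  Two later results close this possibility.  Rare $B$
decays exclude a light axion with the assumed quark couplings at this
$f_a$~\cite{FLT}.  More generally, the cosmic microwave background (CMB)
requires $f_{\rm eff}\langle\sigma v\rangle/m <
3.2\times10^{-28}~{\rm cm^3\,s^{-1}\,GeV^{-1}}$~\cite{Planck}, with
$f_{\rm eff}\simeq 0.2$ for muons~\cite{Slatyer}.  At the fitted mass,
\begin{equation}
  \langle\sigma v\rangle_{\rm CMB} < 1.9\times10^{-24}~{\rm cm^3/s}.
\label{eq:planck}
\end{equation}
Even a constant cross section violates this, and an $s$-wave Sommerfeld
factor makes matters worse.

The thermal models that reconcile Eqs.~(\ref{eq:fit})
and~(\ref{eq:planck}) have their own costs.  Breit-Wigner models place a
particle extremely close to $2m$~\cite{BBL,DingBW}.  Selective $p$-wave
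enhancement works on isolated resonant islands~\cite{Das}.  The $p$-wave
model of Ref.~\cite{Ding} needs a scalar force with
$\alpha \gtrsim 0.1$, and adjusts a cubic coupling to keep the relic
abundance.  Such a scalar also allows $s$-wave capture, which the CMB
constrains, unless it is too heavy to be emitted~\cite{AWZp}.  A phase
transition after freezeout can raise the rate without tuning, but the
resulting annihilation is $s$-wave~\cite{HMWZ}.

In this letter, we obtain Eq.~(\ref{eq:fit}) from the axion portal with
no resonance and no cancellation.  The dark force has its thermal
strength, and its mass need only lie in an order-one window.  The size
of the signal is then a prediction.

Several ingredients are known.  Pospelov and Ritz proposed capture into
DM bound states (WIMPonium) as a halo boost~\cite{PR}, and
Ref.~\cite{NT} mentions both WIMPonium and a dark $U(1)$ force.  It is
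also known that capture by vector emission switches off at low
velocity~\cite{AWZ,PPdV,Cirelli}.  In those models this does not help
with the CMB, because direct annihilation gives the same visible
particles and does not switch off.  Our new step is to separate the two
processes with a flavor symmetry.  Direct annihilation becomes
invisible, while most bound states are forced through the portal,
however weak it is.

All rates below are analytic and of leading order in the couplings.
The relic abundance and the low-velocity rates involve further
approximations, which we state where they enter.

{\bf Basic Setup.}
We take $N$ Dirac fermions $\psi_i/\psi^c_i$, neutral under the standard
model (SM), and promote the scalar of Ref.~\cite{NT} to an $N\times N$
matrix:
\begin{equation}
  \mathcal{L} = -\xi\, \psi^c S \psi + {\rm h.c.}, \quad
  S = f_a \exp\frac{i a^A T^A}{\sqrt2 f_a}.
\label{eq:L}
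\end{equation}
Here ${\rm Tr}\,T^AT^B=\delta^{AB}$.  The vacuum breaks
$U(N)\times U(N)$ to $U(N)$, so all flavors have mass $m=\xi f_a$ and
there are $N^2$ axions.  The radial modes have masses of order $f_a$ and
play no role.  The axion Yukawa coupling and its strength are
\begin{equation}
  y_a = \frac{m}{\sqrt2 f_a}, \qquad
  \alpha_a = \frac{y_a^2}{4\pi} = \frac{m^2}{8\pi f_a^2}.
\end{equation}
Our reference value is $f_a = 100~{\rm TeV}$, or
$\alpha_a = 5.7\times10^{-6}$.

The singlet axion couples to charged leptons in proportion to
$m_\ell/f_a$, and not to quarks.  This is the leptonic option sketched
in Ref.~\cite{NT}.  Generic soft terms give all the axions masses
$m_a \simeq 0.4~\mbox{--}~0.5~{\rm GeV}$ and mix them with the singlet.
Each one then decays to $\mu^+\mu^-$, with a lifetime of about
$10^{-10}~{\rm s}$ divided by its singlet fraction.

We gauge DM number, with coupling $\alpha = g^2/4\pi \gg \alpha_a$.  The
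gauge boson $V$ has a St\"uckelberg mass $m_V$.  It decays invisibly, to
a light SM-singlet Dirac fermion $\nu'$ of small charge $q$.  Kinetic
mixing with the photon is odd under dark charge conjugation, and we set
it to zero.

Up to $O(\alpha)$ corrections, the $\psi\bar\psi$ ground state has
binding energy $E_B=\alpha^2m/4$.  We require
\begin{equation}
  \frac14 < z < 1, \qquad z \equiv \frac{m_V}{E_B}.
\label{eq:window}
\end{equation}
The Yukawa potential lies above the Coulomb potential everywhere.  By
the variational principle, every excited level is therefore bound by at
most $E_B/4$.  A slow pair can emit a $V$ only by dropping to the ground
state.

{\bf WIMPonium Formation and Decay.}
A $\psi\bar\psi$ pair has $N^2$ flavor states, one singlet and $N^2-1$
adjoints.  Only the singlet can annihilate into dark photons, and its
rate is $N$ times that for one flavor.  Averaged over spin and flavor,
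\begin{equation}
  \sigma_{VV}\, v = \frac{\pi\alpha^2}{N m^2}\, S_0,
\label{eq:VV}
\end{equation}
where $v$ is the relative velocity and $S_0$ is the $s$-wave Sommerfeld
factor.

Capture, on the other hand, is blind to flavor and conserves spin.  The
electric dipole transition to the ground state starts from the $p$ wave.
For $v\ll\alpha$, Eqs.~(6)--(8) of Ref.~\cite{Cirelli} (see also
Ref.~\cite{vHP}) give
\begin{equation}
  \sigma_c v = \frac{2^{10}\pi^2}{3e^4}\,
  \frac{\alpha^3 P}{m^2 v}\, \mathcal{T},
\quad
  P = \sqrt{1-z^2}\Big(1+\frac{z^2}{2}\Big).
\label{eq:capture}
\end{equation}
The numerical prefactor is $61.7$.  The factor $\mathcal T$, computed
below, describes screening and equals one in the Coulomb limit.  Capture
thus exceeds direct annihilation by a factor of $3.1\,NP$.

An adjoint bound state must pass its flavor to an axion in order to
decay.  Consider a pair at rest in the flavor state $T^B$, with each
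particle carrying momentum $p$.  The two diagrams for
$\psi\bar\psi\to V(k,\epsilon)\,a^A$ have propagator denominators
$-2p\cdot k=-2m^2$.  Using $\epsilon\cdot p=0$ and the Dirac equation,
they add to
\begin{equation}
  \mathcal M = \delta^{AB}\,\frac{i g y_a}{m^2}\,
  \bar v\,\gamma_5 (\gamma\cdot k)(\gamma\cdot\epsilon)\, u .
\end{equation}
The square, summed over polarizations and averaged over spins, is
$4g^2y_a^2$.  For every flavor state, therefore,
\begin{equation}
  \sigma_{Va}\, v = \frac{2\pi\alpha\alpha_a}{m^2}\, S_0 .
\label{eq:Va}
\end{equation}
By charge conjugation, only the spin triplet contributes.  Replacing
$S_0$ by $\frac43|\Psi(0)|^2 = \alpha^3m^3/6\pi$ gives the width of the
triplet (ortho) bound state,
\begin{equation}
  \Gamma_o = \frac13\,\alpha^4\alpha_a m .
\label{eq:width}
\end{equation}
This is the analog of $\Upsilon\to\gamma a$~\cite{Wilczek}.  The
lifetime is about $10^{-16}~{\rm s}$ at our reference point.

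For an adjoint, flavor forbids the usual decay to $3V$.  The decay to
$aa$ is smaller than Eq.~(\ref{eq:width}) by $O(N\alpha_a/\alpha)$.
The branching fraction to $Va$ is therefore essentially one, for any
$\alpha_a\ll\alpha$.  The spin-singlet (para) adjoints decay to $VVa$.

The soft terms break flavor too weakly to change this.  They split the
DM masses by $\delta m\sim m\,m_a^2/f_a^2\sim10^{-8}~{\rm GeV}$.
Virtual annihilation separates the singlet ortho state from the adjoints
by $N\alpha^4m/4\sim10^{-3}~{\rm GeV}$.  Adjoints thus inherit only
about $10^{-10}$ of the singlet width, which is itself of order
$10^{-7}~{\rm GeV}$.  The result is far below $\Gamma_o$.

{\bf Screening.}
With $k=mv/2$ and $\kappa=\alpha m$, the radial equation is
\begin{equation}
  u''+\Big[k^2+\frac{\kappa\, e^{-m_Vr}}{r}
  -\frac{\ell(\ell+1)}{r^2}\Big]u=0 .
\end{equation}
In our models $\kappa/m_V=4/\alpha z\gtrsim100$.  Capture takes place at
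$r\sim1/\kappa$, where $k^2$ and $\kappa m_V$ are negligible.  Screening
therefore changes only the normalization of $u$, and this defines
$\mathcal T$.

Let $r_*$ solve $\kappa e^{-m_Vr_*}/r_*=m_V^2$, so that
$m_Vr_*\simeq3.4~\mbox{--}~3.8$.  For $1/\kappa\ll r\ll r_*$ the WKB
approximation holds.  Near $r_*$ the tail of the potential reflects the
wave with some amplitude $R$, as in cold atom collisions~\cite{FT}.
Summing repeated reflections between the tail and the origin gives
\begin{equation}
  \mathcal T=\frac{1-|R|^2}{\big|1-|R|e^{2i\Phi_\ell}\big|^2},
\label{eq:T}
\end{equation}
where $\Phi_\ell=\sqrt{2\pi\kappa/m_V}+O(1)$ is the interior phase.  The
average of $\mathcal T$ over this phase is one.

To leading order in $1/m_Vr_*$, the tail is an exponential.  The
outgoing solution is then a Bessel function of order $-2ik/m_V$, whose
large-argument form gives $|R|=e^{-2\pi k/m_V}$.  Hence
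$\mathcal T\simeq1$ for $k\gtrsim m_V/2$, whatever the phase.  The
numerical study of Ref.~\cite{PPdV} likewise finds Coulomb behavior for
$k\gtrsim m_V$.

At small $k$, the transmission is $1-|R|^2\simeq4\pi k/m_V$.  In the $p$
wave, the centrifugal barrier multiplies this by $(kr_*)^2$.  Recalling
that the Coulomb value of $S_0$ is $\pi\kappa/k$, we find
\begin{equation}
  S_0\simeq\frac{\pi^2\kappa}{m_V\sin^2\!\Phi_0}, \qquad
  \mathcal T\simeq\frac{\pi k^3r_*^2}{m_V\sin^2\!\Phi_1}.
\label{eq:lowk}
\end{equation}
Since $m_Vr_*$ is not very large, these two expressions should be
trusted only to a factor of about two.  For a typical phase, capture
shuts off below $k\simeq0.2\,m_V$.  Resonances occur at
$\sin\Phi_\ell\to0$, and we make no use of them.

{\bf Thermal Freezeout.}
Let $Y$ count particles and antiparticles per unit SM entropy $s$.  The
cross section in the Boltzmann equation is then half of the
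$\psi\bar\psi$ one.  Integrating that equation for $1/Y$ from freezeout
gives
\begin{equation}
  Y_\infty\!\int\! dt\, s\,\langle\sigma v\rangle
  \equiv\tau_1+\tau_2=1,
\label{eq:relic}
\end{equation}
with $mY_\infty=0.44~{\rm eV}$.  Here $\tau_1$ comes from ordinary
freezeout and $\tau_2$ from a later period of capture.

A constant cross section $\sigma_{\rm th}$ would give $\tau_1=1$.  With
$x=m/T$ and $x_f\simeq25$, Eq.~(\ref{eq:VV}) then implies
\begin{equation}
  \tau_1=\frac{\pi\alpha^2J}{2Nm^2\sigma_{\rm th}}, \qquad
  J=x_f\!\int_{x_f}^\infty\!\frac{dx}{x^2}\,\langle S_0\rangle .
\label{eq:tau1}
\end{equation}
In terms of $y=\alpha\sqrt{\pi x}$, the Coulomb average
$\langle S_0\rangle$ is $1+y$ at small $y$ and $2y$ at large $y$.  The
corresponding limits of $J$ are $1+2y_f$ and $4y_f$.  We use
\begin{equation}
  J\simeq2y_f+\sqrt{1+4y_f^2}+0.2 ,
\label{eq:J}
\end{equation}
where the first two terms interpolate between these limits.

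The last term estimates the effect of flavor-singlet bound
states~\cite{vHP}.  In ionization equilibrium they add $y^3/\pi$ to
$\langle S_0\rangle$.  The capture rate caps this at about $1.6\,y/N$,
which happens at $y_c=\sqrt{5/N}$.  The integral is
$2y_f^2(2y_c-y_f)/\pi$, or $0.2$ for both $N=2$ and $N=3$.

To find $\tau_2$ we need the dark temperature $T'$.  The process
$V\psi\leftrightarrow a\psi$ keeps $T'=T$ until $T\approx m/15$, when
$g_*\simeq100$.  We take $m_a<2m_V$, so that axion decays do not restore
contact.  By $T\sim50~{\rm MeV}$, where $g_*\simeq14.5$, entropy
conservation gives $T'/T\simeq0.52$.

Adjoint bound states are at first ionized before they can decay.
Detailed balance gives the ionization rate
$\langle\sigma_cv\rangle(mT'/4\pi)^{3/2}e^{-w}$, with $w=E_B/T'$.  This
equals $\Gamma_o$ when $we^w=0.59P\alpha/\alpha_a$, that is, at
$T'_*\simeq E_B/6.3$.  Below $T'_*$ we count every capture as an
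annihilation.

The DM stays at temperature $T'$ through Compton scattering on $V$.  The
momentum transfer rate is of order
$n_Vv_V(8\pi\alpha^2/3m^2)(m_V/m)$.  It drops below the Hubble rate $H$
at $T'_{\rm kd}\simeq m_V/13$.

At that time, the contribution to Eq.~(\ref{eq:relic}) per $e$-fold of
expansion is $\tau'=Y_\infty s\langle\sigma v\rangle/H$.  We insert
Eqs.~(\ref{eq:VV}) and~(\ref{eq:capture}), together with
$\langle1/v\rangle=\sqrt{m/\pi T'}$ and
$Y_\infty s/H=1.41\times10^9~{\rm GeV}^2\sqrt{g_*}\,T/m$.  This gives
\begin{equation}
  \tau'\simeq\frac{4.0\times10^8~{\rm GeV}^2}{m^2}
  \Big(61.7P+\frac{19.7}{N}\Big)\alpha^4\sqrt z .
\end{equation}

Before kinetic decoupling, the contribution per $e$-fold scales as
$\sqrt{T'}$, and $T'_*/T'_{\rm kd}\simeq2/z$.  Afterwards it is
constant, since $v$ redshifts like $T$~\cite{reann}.  It ends when $k$
has fallen from about $\sqrt{mT'_{\rm kd}}$ to $0.2\,m_V$, which is a
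factor of about $\sqrt{m/m_V}$.  Altogether,
\begin{equation}
  \tau_2\simeq\tau'\Big[2\sqrt{2/z}-2+\frac12\ln\frac{m}{m_V}\Big].
\label{eq:tau2}
\end{equation}

Equations~(\ref{eq:relic})--(\ref{eq:tau2}) determine $\alpha$, and we
list solutions in Table~\ref{table}.  The roughest part of the
calculation, $\tau_2$, is at most a quarter of the total.  A $20\%$
error in $\tau_1+\tau_2$ would shift $\alpha$ by about $7\%$.

\begin{table*}
\begin{center}
\begin{tabular}{|c|c||c|c|c||c|c|c|}
\hline
 $N$ & $z$ & $\alpha$ & $m_V~[{\rm GeV}]$ & $\tau_2$ &
 $\langle\sigma v\rangle_{\rm halo}$ &
 $\langle\sigma v\rangle_{\rm dwarf}\sin^2\!\Phi_1$ &
 $\langle\sigma v\rangle_{\rm CMB}\sin^2\!\Phi_0$ \\
\hline\hline
 2 & 0.6 & 0.0373 & 0.25 & 0.17 & $3.7\times10^{-24}$ &
   $7\times10^{-24}$ & $5\times10^{-27}$ \\
 2 & 0.8 & 0.0376 & 0.34 & 0.15 & $3.2\times10^{-24}$ &
   $2\times10^{-24}$ & $4\times10^{-27}$ \\
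 3 & 0.8 & 0.0425 & 0.43 & 0.23 & $5.5\times10^{-24}$ &
   $2\times10^{-24}$ & $4\times10^{-27}$ \\
 3 & 0.9 & 0.0432 & 0.50 & 0.20 & $4.5\times10^{-24}$ &
   $8\times10^{-25}$ & $3\times10^{-27}$ \\
\hline
\end{tabular}
\end{center}
\caption{Sample models with $m=1.2~{\rm TeV}$ and $f_a=100~{\rm TeV}$.
The inputs are $N$ and $z$, and $\alpha$ solves Eq.~(\ref{eq:relic}).
Its third digit is given only so that the entries can be checked.  The
visible cross sections, in ${\rm cm^3/s}$, follow from
Eqs.~(\ref{eq:halo}), (\ref{eq:dwarf}) and~(\ref{eq:cmb}), and are
normalized like Eq.~(\ref{eq:fit}).}
\label{table}
\end{table*}

{\bf Halo Annihilation.}
For a total DM number density $n$, captures occur at a rate
$(n/2)^2\langle\sigma_cv\rangle$ per unit volume.  A fraction
$\frac34(1-1/N^2)$ of them form adjoint ortho states.  Each of these
yields one axion of energy $m$.  The muon spectrum thus has the shape
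assumed in Eq.~(\ref{eq:fit}), apart from slightly narrower endpoints
due to the lighter mediator.

In that fit, light scalars are produced at a rate
$n^2\langle\sigma v\rangle_{4\mu}$.  Equating the two source terms gives
our main result,
\begin{equation}
  \langle\sigma v\rangle_{\rm halo}
  =\frac{64\pi^2}{e^4}\Big(1-\frac1{N^2}\Big)
  \frac{\alpha^3P}{m^2}\Big\langle\frac{\mathcal T}{v}\Big\rangle .
\label{eq:halo}
\end{equation}
The axion coupling has dropped out.  It survives only through a
logarithm in $T'_*$, and varying $f_a$ from $30$ to $1000~{\rm TeV}$
changes the rate by a few percent.  We have left out the para states,
whose softer axions add at most a third to the injected energy.

For a Maxwellian halo with $v_0=220~{\rm km/s}$, we have
$\langle1/v\rangle=\sqrt{2/\pi}/v_0\simeq1090$.  Momenta below $m_V/2$
carry a fraction $1-\exp(-m_V^2/2m^2v_0^2)$ of this average, which is
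$4~\mbox{--}~15\%$ in our models.  We may therefore set $\mathcal T=1$.
For $N=2$ and $0.5\leq z\leq0.8$, the result is
\begin{equation}
  \langle\sigma v\rangle_{\rm halo}
  \simeq(3.2~\mbox{--}~3.9)\times10^{-24}~{\rm cm^3/s}.
\label{eq:result}
\end{equation}
Combining the errors from freezeout, screening and higher orders, we
estimate an uncertainty of a factor of $1.5$.  The propagation
uncertainty of the fit is similar~\cite{Ding}.  Both $N=2$ and $N=3$
agree with Eq.~(\ref{eq:fit}), although no coupling has been adjusted to
the positron flux.

{\bf CMB Bound.}
At recombination $v<10^{-8}$.  By Eq.~(\ref{eq:lowk}), $p$-wave capture
is then below about $10^{-7}$ of its halo value.  It remains to go
through the fates of an $s$-wave pair.

First, it can annihilate into dark photons.  This is the dominant
process, and it deposits no energy in the SM plasma.

Second, it can be captured.  By Eq.~(\ref{eq:window}), the dipole
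transition to an excited $p$ level is closed.  Emitting one $V$ reverses
$(-1)^{\ell+{\rm spin}}$, so reaching the ground state requires a spin
flip.  Relative to an electric dipole rate, this costs $\alpha^2$ from
the magnetic moment and $\alpha^4$ from the orthogonality of the two
$s$-wave states.  The total, $\alpha^6<10^{-8}$, is negligible.
Emission of two dark photons is closed for $z>1/2$, and is otherwise
suppressed by $\alpha^3$.  Capture by emitting an axion or a
$\nu'\bar\nu'$ pair is suppressed by $\alpha_a$ or $q^2$, together with
further powers of $\alpha$.

Third, it can annihilate into $Va$.  This is the leading visible
process.  Normalizing Eq.~(\ref{eq:Va}) as before,
\begin{equation}
  \langle\sigma v\rangle_{\rm CMB}
  =\frac{\pi\alpha\alpha_a}{2m^2}\,S_0
  \simeq\frac{4\times10^{-27}~{\rm cm^3/s}}{\sin^2\!\Phi_0}
  \Big(\frac{100~{\rm TeV}}{f_a}\Big)^{2}.
\label{eq:cmb}
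\end{equation}
At the reference $f_a$, Eq.~(\ref{eq:planck}) holds unless
$\sin^2\!\Phi_0\lesssim2\times10^{-3}$.  This removes about $3\%$ of
phases, and the fraction shrinks as $1/f_a$.  The resonant points that
other models need are the only ones that the CMB excludes here.

{\bf Gamma Ray Bound.}
Dwarf galaxies lie on the falling side of the capture rate.  From
Eq.~(\ref{eq:lowk}),
\begin{equation}
  \frac{\langle\sigma v\rangle_{\rm dwarf}}
       {\langle\sigma v\rangle_{\rm halo}}
  \simeq\frac{\pi r_*^2}{m_V\sin^2\!\Phi_1}\,
  \frac{\langle k^2\rangle_{\rm dwarf}}{\langle1/k\rangle_{\rm halo}},
\label{eq:dwarf}
\end{equation}
where $\langle k^2\rangle=3m^2v_0^2/4$ and we take
$v_0=10~{\rm km/s}$.  An unscreened $1/v$ law would make this ratio
$22$.

Dwarf data allow a velocity-independent $4\mu$ explanation of the
positrons if the mediator is light~\cite{Scaffidi}.  In the last three
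rows of Table~\ref{table}, the dwarf rate is below Eq.~(\ref{eq:fit})
for about half of all phases or more.  The first row is in tension, so
dwarfs favor the upper part of the window, $z\gtrsim0.7$.  This
comparison is an estimate, not a likelihood analysis.

The mechanism does not remove the gamma rays that accompany the
positrons within the Milky Way.  Like other annihilation explanations,
it needs a cored profile to satisfy limits from the galactic
center~\cite{Ding}.

{\bf Dark Sector Constraints.}
The axions have no tree-level quark couplings, so the meson decay limits
of Refs.~\cite{NT,FLT} do not apply at that order.  With $f_a$ this
large and the radial modes heavy, there is no appreciable scattering on
nuclei.

The $\nu'$ is dark radiation.  For $q\sim10^{-8}~\mbox{--}~10^{-7}$, it
equilibrates with $V$ after contact with the SM is lost, but before $V$
becomes nonrelativistic.  The energy in three polarizations is then
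shared among $6.5$ degrees of freedom, of which $3.5$ remain.  This
gives
\begin{equation}
  \Delta N_{\rm eff}\simeq\frac47\cdot3
  \Big(\frac{6.5}{3.5}\Big)^{1/3}
  \Big(\frac{10.75}{100}\Big)^{4/3}\simeq0.1 ,
\end{equation}
within the Planck limit of $0.3$~\cite{Planck}.  A larger $q$
thermalizes $\nu'$ earlier and gives about $0.2$.  A kinetic mixing as
large as $0.1\,q$ would leave $V$ invisible enough for the CMB.

{\bf Outlook.}
A free pair has one chance to annihilate, so its visible rate is
proportional to the portal coupling.  A bound pair with no other way to
decay will use the portal at any coupling.  With two or three DM
flavors, this difference lets the axion portal reproduce the measured
positron rate at the thermal value of $\alpha$, far from any resonance
and well within the CMB bound.

The model predicts $\Delta N_{\rm eff}\approx0.1~\mbox{--}~0.2$, and
dwarf galaxy rates not far below the halo rate.  Both are within reach
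of improved measurements.  A numerical solution of the Boltzmann and
Schr\"odinger equations would sharpen Eqs.~(\ref{eq:result})
and~(\ref{eq:dwarf}).

The positrons may of course come from pulsars.  In that case
Eq.~(\ref{eq:halo}) still shows that a thermal relic can have a halo
signal more than a hundred times the canonical one, through a portal too
weak to affect freezeout.  Nothing in that conclusion depends on the
axion decaying to muons.

\end{document}
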